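\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\be}{\mathrm{e}}
\newcommand{\bi}{\mathrm{i}}
\newcommand{\bd}{\mathrm{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

{\raggedright\Large\bf
Flat bands and Cantor spectrum of the $T_3$ quantum graph
with magnetic field and spin-orbit interaction\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We determine the spectral type of the magnetic Rashba Hamiltonian on the $T_3$ quantum graph for all values of the flux and of the Rashba constant. All eigenvalues are found. For every irrational flux the continuous spectrum is shown to be a Cantor set of zero Lebesgue measure. The proof rests on a bound for the measure of the spectrum of a matrix-valued magnetic lattice operator in terms of its asymptotic velocity.

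\section{Introduction}

This paper deals with the spectrum of the quantum graph on the $T_3$ (dice) lattice in the presence of a uniform magnetic field and of the Rashba interaction, both of arbitrary strength.

Vidal, Mosseri and Dou\c{c}ot~\cite{vmd} discovered that all bands of this lattice become flat when each rhombus carries half a flux quantum. The influence of the spin-orbit coupling was examined numerically in~\cite{bgcr}, and a rigorous treatment is due to Pankrashkin~\cite{P}. Let $2\omega$ be the flux through a rhombus and $k_R$ the Rashba constant. The main result of~\cite{P}, theorem~9, says that for
\begin{equation}\label{caseA}
\omega\in\tfrac\pi2+\pi\ZZ,\qquad k_R\in\pi\ZZ \tag{A}
\end{equation}
the spectrum consists of three explicit series of infinitely degenerate eigenvalues. The same paper shows that for
\begin{equation}\label{caseB}
\omega\in\pm\tfrac\pi6+\pi\ZZ,\qquad k_R\in\tfrac\pi2+\pi\ZZ \tag{B}
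\end{equation}
one spin component is localized. For the remaining parameters the problem is reduced there to a lattice operator with $2\times2$ hopping matrices, but its eigenvalues and its spectral type are not determined.

Without spin, magnetic lattices at irrational flux are now well understood. The spectrum of the Harper operator has zero measure by the work of Last~\cite{last} and of Avila and Krikorian~\cite{ak}. Cantor spectrum was obtained for the square quantum graph in~\cite{bgp} and, with zero measure and singular continuity, for the hexagonal one in~\cite{bhj}. For the scalar triangular lattice, zero measure follows from the results of Avila, Jitomirskaya and Marx~\cite{ajm} on the extended Harper model. Becker, Jitomirskaya and Krasovsky~\cite{bjk} have recently bounded the Hausdorff dimension of that spectrum by $1/2$. The last two works apply to the $T_3$ lattice when $k_R\in\frac\pi2\ZZ$, because the spin components then decouple. For other $k_R$ and irrational flux the hopping matrices do not commute, and the theory of scalar Jacobi matrices is not available. Quasi-periodic block Jacobi matrices are studied e.g.\ in~\cite{hs}, but we know of no zero measure result which covers this situation.

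Our aim is to describe the spectrum for all $\omega$ and $k_R$, all edge potentials and all coupling constants. The outcome is theorem~\ref{thm-main}. It lists all eigenvalues and shows that \eqref{caseA} and \eqref{caseB} are the only cases in which the interactions create flat bands. In particular, \eqref{caseA} is necessary as well as sufficient for the extreme localization. The principal part of the theorem concerns irrational $\omega/\pi$: for \emph{every} $k_R$, and with no arithmetic condition on the flux, the continuous spectrum is a Cantor set of zero measure and is purely singular continuous. We do not obtain a bound for its dimension.

Section~\ref{sec2} treats general magnetic lattice operators with matrix coefficients. We show that the ballistic current at a given energy is an integer vector, and that the measure of the spectrum is controlled by the asymptotic velocity. The only deep results used are two theorems of Avila, Jitomirskaya and Sadel~\cite{ajs}. In section~\ref{sec3} we show that on the $T_3$ lattice a non-zero velocity, together with its rotated copies, would require more channels than the lattice can carry. The appendix contains an abstract statement on currents.

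\section{Magnetic lattice operators with spin}\label{sec2}

\subsection{Fiber operators and transfer matrices}

Fix $N\ge1$ and $\beta\in\RR$, and write $x\wedge m=x_1m_2-x_2m_1$. In $\ell^2(\ZZ^2,\CC^N)$ consider a finite sum
\begin{equation}\label{eq-H}
H=\sum_{m\in\ZZ^2}T_mW_m,\qquad (W_m\psi)(x)=\be^{\bi\beta\,x\wedge m/2}\psi(x+m),
\end{equation}
with $N\times N$ matrices $T_m=T_{-m}^*$. We assume that the vectors $m$ with $T_m\ne0$ span the plane. One has $W_mW_{m'}=\be^{\bi\beta\,m\wedge m'/2}W_{m+m'}$.

Let $\MM$ be the von Neumann algebra generated by the $W_m$ and the constant matrices. The trace per site, $\tau(Y)=\tr Y(0,0)$, is a faithful normal trace on $\MM$. On bounded subsets of $\MM$, strong convergence is equivalent to convergence in the norm $\tau(Y^*Y)^{1/2}$.

A change of coordinates from $\mathrm{SL}(2,\ZZ)$ preserves the form~\eqref{eq-H} and the trace, and only relabels the $T_m$. If $n\in\ZZ^2$ is primitive, we may thus take $n\cdot x$ as the first coordinate. Such coordinates will be called \emph{adapted to $n$}.

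The substitution $\psi(x)=\be^{\bi\beta x_1x_2/2+\bi\theta x_2}u(x_1)$ represents each $Y\in\MM$ as a direct integral of operators $Y(\theta)$ in $\ell^2(\ZZ,\CC^N)$, $\theta\in\RR/2\pi\ZZ$. In particular,
\begin{gather*}
(W_m(\theta)u)(l)=\be^{\bi m_2(\theta+\beta l+\beta m_1/2)}u(l+m_1),\\
(H(\theta)u)(l)=\sum_{k=-h}^hB_k(\theta+\beta l)\,u(l+k),\qquad
B_k(\theta)=\sum_{m:\,m_1=k}T_m\be^{\bi m_2(\theta+\beta k/2)},
\end{gather*}
where $h\ge1$ is the largest $m_1$ with $T_m\neq0$. Note that $B_{-k}(\theta)=B_k(\theta-\beta k)^*$. The shift in $l$ conjugates $Y(\theta)$ to $Y(\theta+\beta)$; we refer to this as covariance. Moreover, $\tau(Y)=\langle\tr Y(\theta)(0,0)\rangle$, where $\langle\cdot\rangle$ is the mean over the angular variables. Put
\[
d=Nh,\qquad F(\theta)=\det B_h(\theta).
\]
The objects $h$, $d$ and $F$ depend on the coordinates, and we will make use of this freedom. The first lemma is the argument of Delyon and Souillard~\cite{ds}.

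\begin{lemma}\label{lem-pp}
If $F\not\equiv0$, then $H$ has no eigenvalues.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\ker(H-E)$. For a.e.\ $\theta$ all $B_{\pm h}(\theta+\beta l)$ are invertible. A solution of $H(\theta)u=Eu$ is then determined by $2h$ consecutive values, so $P(\theta)$ has rank at most $2d$. By covariance, $k\,\tau(P)=\langle\sum_{l=1}^k\tr P(\theta)(l,l)\rangle\le2d$ for every $k$. Hence $P=0$.
\end{proof}

Where $F\ne0$, the equation $H(\theta)u=Eu$ can be written as $\vec u_{l+1}=\Phi(\theta+\beta l)\vec u_l$ for the vectors $\vec u_l=(u(l-h),\dots,u(l+h-1))\in\CC^{2d}$. Put $\Phi_k(\theta)=\Phi(\theta+(k-1)\beta)\cdots\Phi(\theta)$. If $F$ has no real zeros, then $\Phi$ is analytic and invertible in a strip around the real axis, and for small real $y$ we define
\[
\Gamma^j(E,y)=\lim_{k\to\infty}\frac1k\big\langle\log\|\Lambda^j\Phi_k(\theta+\bi y)\|\big\rangle,\qquad 0\le j\le 2d.
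\]
These functions are convex in $y$, and $\gamma_j(E)=\Gamma^j(E,0)-\Gamma^{j-1}(E,0)$ are the Lyapunov exponents. For irrational $\beta/2\pi$ the following facts are proved in \cite[theorems~1.5 and~1.2]{ajs}.
\begin{itemize}
\item[(C)] The Lyapunov exponents, as functions of the frequency and of the analytic matrix function, are jointly continuous at $(\beta,\Phi(\cdot+\bi y))$.
\item[(D)] If $\gamma_j>\gamma_{j+1}$ and $\Gamma^j(E,\cdot)$ is affine near $0$, then the cocycle is $j$-dominated. In particular, there is a continuous invariant splitting $\CC^{2d}=\mathcal E^+(\theta)\oplus\mathcal E^-(\theta)$ whose summands carry the exponents $\gamma_1,\dots,\gamma_j$ and $\gamma_{j+1},\dots,\gamma_{2d}$.
\end{itemize}

\subsection{Asymptotic velocity and number of channels}

We use the asymptotic velocity, which is familiar from periodic and quasi-periodic problems~\cite{akn,gk}. Let $X=(X_1,X_2)$ be the position operator. For $n\in\RR^2$ put
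\[
J_n=\bi[H,n\cdot X]=\sum_m\bi(n\cdot m)T_mW_m,\qquad
J_n^t=\frac1t\int_0^t\be^{\bi sH}J_n\be^{-\bi sH}\bd s.
\]
By the mean ergodic theorem in $L^2(\MM,\tau)$, the bounded family $J^t_n$ converges strongly, as $t\to\pm\infty$, to one self-adjoint operator $V_n=n_1V_1+n_2V_2\in\MM$. It commutes with $H$, and
\begin{equation}\label{eq-VJ}
\tau(YV_n)=\tau(YJ_n)\quad\text{for all $Y\in\MM$ commuting with $H$.}
\end{equation}
The operators $t^{-1}\be^{\bi tH}(n\cdot X)\be^{-\bi tH}=t^{-1}n\cdot X+J_n^t$ tend to $V_n$ on finitely supported vectors, hence in the strong resolvent sense. For fixed $t$ their resolvents commute, so $V_1V_2=V_2V_1$. Furthermore, if $Q$ is the projection onto the sites with $n\cdot x>0$, then
\begin{equation}\label{eq-sgn}
\be^{\bi tH}Q\be^{-\bi tH}-\be^{-\bi tH}Q\be^{\bi tH}\to\sgn V_n
\quad\text{strongly on }(\ker V_n)^\perp,\quad t\to+\infty.
\end{equation}
As $H$ and $V=(V_1,V_2)$ commute, they have a joint distribution $\nu$ on $\RR\times\RR^2$,
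\[
\nu(\Delta\times C)=\tau\big(1_\Delta(H)1_C(V)\big).
\]

In the next proposition, (a) is a form of the Landauer quantization of current. Part (b) is a block version of Dombrowski's observation~\cite{dom} that vanishing hoppings obstruct absolutely continuous spectrum. Part (c) is the Ishii--Pastur argument, cf.~\cite{ks}.

\begin{prop}\label{prop-chan}
Let $\beta/2\pi$ be irrational, let $n\in\ZZ^2$ be primitive, and use coordinates adapted to $n$.

{\rm(a)} For every Borel set $C\subset\RR^2$ the measure $\Delta\mapsto2\pi\int_{\Delta\times C}n\cdot v\,\bd\nu(E,v)$ is absolutely continuous, and its density is integer-valued. In particular, $\Delta\mapsto2\pi\int_{\Delta\times\RR^2}|n\cdot v|\,\bd\nu$ has a density $M_n(E)$.

{\rm(b)} If $F$ has a real zero, then $M_n\le2d-2$ almost everywhere.

{\rm(c)} If $F$ has no real zeros, then $\Gamma^d(E,0)\le0$ for a.e.\ $E$ with $M_n(E)\ge2d$.
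\end{prop}

\begin{proof}
The operator $I(\theta)=\bi[H(\theta),Q]$ has finite rank, and
\begin{equation}\label{eq-cut}
\tau(YJ_n)=\big\langle\tr Y(\theta)I(\theta)\big\rangle,\qquad Y\in\MM.
\end{equation}
Indeed, the kernels of $J_n(\theta)$ and $I(\theta)$ at $(l,l+k)$ are equal to that of $\bi H(\theta)$ multiplied by $k$ and by $1_{l+k>0}-1_{l>0}$, respectively. The sum of the second factor over $l$ is $k$, and the mean of $\tr Y(\theta)(l+k,l)H(\theta)(l,l+k)$ does not depend on $l$.

Along a suitable sequence of times, \eqref{eq-sgn} holds in almost every fiber. So for a.e.\ $\theta$ proposition~\ref{prop-app} of the appendix applies to $H(\theta)$, $Q$ and $(\sgn V_n)(\theta)$.

(a) Put $P_\pm=1_{C\cap\{\pm n\cdot v>0\}}(V)$. Let $\varrho_\pm(\theta,E)$ be the multiplicity function of the absolutely continuous part of $H(\theta)$ on $\ran P_\pm(\theta)$. Proposition~\ref{prop-app}(a) gives
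\[
2\pi\tr\big(1_\Delta(H(\theta))P_\pm(\theta)I(\theta)\big)=\pm\int_\Delta\varrho_\pm(\theta,E)\,\bd E.
\]
The left-hand side is measurable in $\theta$. The right-hand side is invariant under $\theta\mapsto\theta+\beta$ by covariance. Hence both are a.e.\ constant. Taking for $\Delta$ the intervals with rational ends, we see that $\varrho_\pm(\theta,\cdot)$ is the same integrable function $\varrho_\pm$ for a.e.\ $\theta$. By \eqref{eq-VJ} and~\eqref{eq-cut}, the density in question is $\varrho_+-\varrho_-$. For $C=\RR^2$ we also get $M_n=\varrho_++\varrho_-$. Thus, for a.e.\ $\theta$, $M_n$ is the absolutely continuous multiplicity of $H(\theta)$ on $(\ker V_n(\theta))^\perp$.

(b) The non-zero part of $(1-Q)H(\theta)Q$ is a block triangular $d\times d$ matrix with the diagonal blocks $B_h(\theta+\beta l)$, $-h<l\le0$. If $F(\theta_0)=0$, the rank of $I(\theta_0)$ is therefore at most $2d-2$. By proposition~\ref{prop-app}(b),
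\[
\int(M_n-2d+2)_+\,\bd E\le2\pi\|I(\theta)-I(\theta_0)\|_1\quad\text{for a.e. }\theta,
\]
and we let $\theta$ tend to $\theta_0$.

(c) By the Furstenberg--Kesten and Fubini theorems we can fix $\theta$ such that the above description of $M_n$ holds and $k^{-1}\log\|\Phi_k(\theta)\|\to\gamma_1(E)$ for a.e.\ $E$. Take the spectral representation $\int^\oplus\mathfrak h_E$ of $H(\theta)$ used in the appendix. Let $\delta_{l,s}(E)\in\mathfrak h_E$, $l\in\ZZ$, $1\le s\le N$, represent the standard basis. For a.e.\ $E$ these vectors are total in $\mathfrak h_E$, and $\sum_{l,s}(1+l^2)^{-1}\|\delta_{l,s}(E)\|^2<\infty$. Hence $w\mapsto(\langle\delta_{l,s}(E),w\rangle)_{l,s}$ maps $\mathfrak h_E$ injectively to the solutions of $H(\theta)u=Eu$ of at most linear growth. If $M_n(E)\ge2d$, then $\dim\mathfrak h_E\ge2d$, so all solutions have at most linear growth. Then $\gamma_1(E)\le0$, and $\Gamma^d(E,0)\le d\gamma_1(E)\le0$.
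\end{proof}

\subsection{Rational approximation and measure of the spectrum}

In this subsection $\beta/2\pi$ is irrational and $F\not\equiv0$. Keep the matrices $T_m$ fixed and choose a sequence $\beta_q=2\pi p/q\to\beta$ with coprime $p$ and $q$. Let $w_m$ be the action of $W_m(0)$, taken at the flux $\beta_q$, on $q$-periodic sequences. The Bloch matrices, of size $Nq$, are
\[
H_q(\kappa)=\sum_m\be^{\bi m\cdot\kappa}\,T_m\otimes w_m,\qquad\kappa\in\CC^2.
\]
For $E\in\RR$ and $y\in\RR^2$ put
\[
R_q(E,y)=\frac1q\big\langle\log|\det(H_q(\kappa+\bi y)-E)|\big\rangle,
\]
the mean being taken over real $\kappa$. This function is convex in $y$. It is also even, because $H_q(\kappa+\bi y)^*=H_q(\kappa-\bi y)$. Therefore $R_q(E,y)\ge R_q(E,0)$.

The matrices $\be^{\bi m\cdot\kappa}w_m$ multiply in the same way as the $W_m$, and their mean trace is $q\delta_{m,0}$. Hence $q^{-1}\langle\tr\,\cdot\,\rangle$ coincides with $\tau$ at the flux $\beta_q$. In particular, $R_q(E,0)$ equals $\tau(\log|H-E|)$ at that flux, and so it \emph{does not depend on the coordinates}.

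We need two representations of $R_q$. The first is a version of the Chambers formula~\cite{ch}. Conjugation by $w_n$ shifts $\kappa$ by $\beta_q(-n_2,n_1)$, so the determinant is $2\pi/q$-periodic in $\kappa_1$ and in $\kappa_2$. It is a trigonometric polynomial of degree $O(q)$ and is real for real $\kappa$. Consequently,
\[
\det(H_q(\kappa)-E)=\sum_{m\in\Omega}c_m\be^{\bi qm\cdot\kappa},\qquad c_{-m}=\overline{c_m},
\]
where $c_m$ depends on $q$ and $E$, but the finite set $\Omega=-\Omega\subset\ZZ^2$ does not. The Mahler measure of a polynomial is comparable to its largest coefficient, with constants depending only on the degrees~\cite{mah}. With $\ell_m=q^{-1}\log|c_m|$ this gives
\begin{equation}\label{eq-trop}
R_q(E,y)=\max_{m\in\Omega}(\ell_m-m\cdot y)+O(1/q).
\end{equation}

The second representation comes from the Floquet identity, cf.~\cite[section~2]{hs},
\[
\det(H_q(\kappa)-E)=\pm\zeta^{-d}\det\big(\zeta-\Phi_q(\kappa_2)\big)\prod_{l=0}^{q-1}F(\kappa_2+\beta_ql),\qquad\zeta=\be^{\bi q\kappa_1}.
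\]
Here $\Phi$ and $F$ are taken at the flux $\beta_q$, which changes $F$ only by a real translation, and the product is assumed to be non-zero. (Both sides are Laurent polynomials in $\zeta$ with powers between $-d$ and $d$, with the same leading coefficient and the same zeros. This proves the identity for a generic $q$-periodic equation, and the general case follows by continuity.)

Let $\zeta_1,\dots,\zeta_{2d}$ be the eigenvalues of $\Phi_q(\theta+\bi y_2)$ in the order of decreasing modulus, and put $f(y_2)=\langle\log|F(\theta+\bi y_2)|\rangle$. Jensen's formula in $\zeta$ yields
\[
R_q(E,y)=f(y_2)+\Big\langle\max_{0\le j\le2d}\Big(\frac1q\log|\zeta_1\cdots\zeta_j|+(j-d)y_1\Big)\Big\rangle.
\]
The term $j=0$ shows that
\begin{equation}\label{eq-herm}
R_q(E,0)\ge f(0).
\end{equation}
Suppose now that $F$ has no real zeros. Then $q^{-1}\langle\log|\zeta_1\cdots\zeta_j|\rangle$ is the value $\Gamma^j_q(E,y_2)$ of $\Gamma^j$ at the flux $\beta_q$. For $y=0$ the set of the $\zeta_j$, counted with multiplicity, is invariant under $\zeta\mapsto1/\bar\zeta$, as the determinant is real for $|\zeta|=1$. The maximum is then attained at $j=d$. Thus, for small $y_2$,
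\begin{equation}\label{eq-RG}
R_q(E,y)\ge f(y_2)+\Gamma_q^j(E,y_2)+(j-d)y_1,\qquad R_q(E,0)=f(0)+\Gamma^d_q(E,0).
\end{equation}

The next lemma is in the spirit of the relation between regularity and dual Lyapunov exponents established in~\cite{gjyz} for Schr\"odinger operators.

\begin{lemma}\label{lem-crit}
If $F$ has no real zeros and $E\in\spec H$, then
$\limsup_{q\to\infty}\big(\ell_0-\max_{m\ne0}\ell_m\big)\le0$.
\end{lemma}

\begin{proof}
Assume the contrary. By~\eqref{eq-trop} there is a small $\varepsilon>0$ such that, along a subsequence, $R_q(E,y)=R_q(E,0)+O(1/q)$ for $|y|\le\varepsilon$. Passing to the limit in~\eqref{eq-RG} with the help of (C), we obtain
\[
f(y_2)+\Gamma^j(E,y_2)+(j-d)y_1\le f(0)+\Gamma^d(E,0),\qquad|y|\le\varepsilon.
\]
The choices $j=d\pm1$, $y=(\pm\varepsilon,0)$ give $\gamma_{d+1}\le-\varepsilon$ and $\gamma_d\ge\varepsilon$. The choice $j=d$ shows that the convex function $f+\Gamma^d(E,\cdot)$ has a local maximum at $0$, so it is constant near $0$. Since $F$ has no zeros in a strip, $f$ is affine near $0$, and hence so is $\Gamma^d(E,\cdot)$.

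Now (D) provides a continuous invariant splitting with positive exponents on $\mathcal E^+$ and negative ones on $\mathcal E^-$. By unique ergodicity~\cite{fur}, the forward iterates contract $\mathcal E^-$ and the backward iterates contract $\mathcal E^+$ exponentially and uniformly in $\theta$. Variation of constants then gives a right inverse of $H(\theta)-E$ which is bounded in $\ell^2$ uniformly in $\theta$. As $H(\theta)$ is self-adjoint, this means $E\notin\spec H$.
\end{proof}

We can now estimate the Lebesgue measure $|\spec H|$. In the proof a commutator is removed from the derivative of a matrix family by conjugation. A similar device, with explicit matrices and real parameters, is used in~\cite{bjk}.

\begin{thm}\label{thm-meas}
If $\beta/2\pi$ is irrational and $F$ has no real zeros, then
\[
|\spec H|\le\pi\big(\tau|V_1|+\tau|V_2|\big).
\]
\end{thm}

\begin{proof}
Let $n$ run over the two basis vectors. For $0<\delta<1$ consider the non-negative functions
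\[
\varphi_q(E)=\sum_n\big(R_q(E,\delta n)-R_q(E,0)\big).
\]
Let $E\in\spec H$, and for each $q$ let $m$ maximize $\ell_m$ among the non-zero vectors. By lemma~\ref{lem-crit} and~\eqref{eq-trop}, $R_q(E,0)\le\ell_m+o(1)$. For one of the two $n$ we have $|m\cdot n|\ge1$, and then $R_q(E,\delta n)\ge\ell_m+\delta-o(1)$, because $\ell_{-m}=\ell_m$. So $\liminf\varphi_q(E)\ge\delta$, and by Fatou's lemma
\begin{equation}\label{eq-fatou}
\delta\,|\spec H|\le\liminf_{q\to\infty}\int_\RR\varphi_q(E)\,\bd E.
\end{equation}

As $k\to\infty$, the integral $\int_{-k}^k(\log|E-z|-\log|E|)\,\bd E$ tends to $\pi|\im z|$, locally uniformly in $z\in\CC$. Hence
\[
\int_\RR\big(R_q(E,\delta n)-R_q(E,0)\big)\,\bd E=\frac\pi q\Big\langle\sum_j|\im z_j|\Big\rangle,
\]
where $z_j$ are the eigenvalues of $H_q(\kappa+\bi\delta n)$.

Fix $t>0$. For the moment let $H$, $J_n$ and $J_n^t$ denote the corresponding Bloch matrices at a real $\kappa$. The matrix $G=\int_0^t(1-s/t)\,\be^{\bi sH}J_n\be^{-\bi sH}\bd s$ satisfies $\bi[H,G]=J_n^t-J_n$. Since $H_q(\kappa+\bi\delta n)=H+\bi\delta J_n+O(\delta^2)$, we get
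\[
\be^{\delta G}H_q(\kappa+\bi\delta n)\,\be^{-\delta G}=H+\bi\delta J_n^t+O(\delta^2)
\]
in the operator norm, uniformly in $q$ and $\kappa$. For any matrix, the sum of the $|\im z_j|$ does not exceed the trace norm of its imaginary part, as one sees from the diagonal of its Schur triangular form. Therefore
\[
\int_\RR\varphi_q\,\bd E\le\pi\delta\sum_n\tau|J_n^t|+C_t\delta^2,
\]
where the traces are taken at the flux $\beta_q$ and $C_t$ does not depend on $q$ or $\delta$.

The quantity $\tau|J_n^t|$ is continuous in the flux. Indeed, $|J_n^t|$ is a norm limit, uniform in the flux, of fixed polynomials in $H$ and $J_n$, and their traces are continuous. So \eqref{eq-fatou} gives $|\spec H|\le\pi\sum_n\tau|J_n^t|+C_t\delta$ with the traces taken at the flux $\beta$. It remains to let $\delta\to0$ and then $t\to\infty$.
\end{proof}

\section{Spectrum of the $T_3$ graph}\label{sec3}

\subsection{The graph and its Hamiltonian}

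The model is that of~\cite[section~3]{P}. For $j\in\ZZ/6\ZZ$ put
\[
\ve_j=\Big(\cos\frac{\pi j}3,\sin\frac{\pi j}3\Big),\qquad\vg_j=\ve_j+\ve_{j+1},\qquad
\sigma_j=\sigma_x\sin\frac{\pi j}3-\sigma_y\cos\frac{\pi j}3,
\]
where $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices. The nodes of degree six form the lattice $\VV_0=\ZZ\vg_0+\ZZ\vg_1$. An edge of length one leads from each $x\in\VV_0$ to each of the points $x+\ve_j$. These points are the nodes of degree three, and they form a set $\VV_1$. We write $[x,x']=\frac2{\sqrt3}\det(x,x')$, so that $[\ve_j,\ve_{j+1}]=1$.

Let $U\in L^2[0,1]$ be real-valued, and let $\omega,k_R,\lambda,\mu\in\RR$. The Hamiltonian $L$ acts on $\CC^2$-valued functions, on the edge from $x$ to $x+\ve_j$, as
\[
-\nabla^2+U-k_R^2,\qquad\nabla=\frac{\bd}{\bd t}-\bi\omega[x,\ve_j]-\bi k_R\sigma_j.
\]
Its domain consists of the functions in the direct sum of the edge spaces $H^2$ which are continuous and satisfy the following condition. At each node the sum of the covariant derivatives, taken in the direction away from the node, equals the value of the function multiplied by $\lambda$ (on $\VV_0$) or by $\mu$ (on $\VV_1$). The operator $L$ is self-adjoint~\cite[proposition~2]{P}.

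\subsection{The tight-binding operator}

Let $s(t;E)$ and $c(t;E)$ solve $-y''+Uy=(E+k_R^2)y$ with $s=c'=0$ and $s'=c=1$ at $t=0$. Put
\begin{gather*}
a(E)=6c(1;E)+\lambda s(1;E),\qquad b(E)=3s'(1;E)+\mu s(1;E),\\
\eta(E)=a(E)b(E),\qquad\Sigma_0=\{E:\ s(1;E)\,b(E)=0\}.
\end{gather*}
The set $\Sigma_0$ is the union of two Sturm--Liouville spectra, so it is real and has no accumulation points. The entire function $\eta$ is not constant: it vanishes at the zeros of $b$ and equals $18$ at the zeros of $s(1;\cdot)$. Define $A:\ell^2(\VV_0,\CC^2)\to\ell^2(\VV_1,\CC^2)$ by
\[
(A\psi)(x')=\sum_{x,j:\ x+\ve_j=x'}\be^{\bi\omega[x,\ve_j]}Z_j\psi(x),\qquad Z_j=\be^{\bi k_R\sigma_j}.
\]
It is shown in~\cite[subsections~2.2 and~3.2]{P}, by Krein's formula, that a complex $E$ with $s(1;E)\ne0$ lies in $\spec L$ if and only if
\[
K(E)=\begin{pmatrix}-a(E)&A^*\\A&-b(E)\end{pmatrix}
\]
is not invertible, and that $\ker(L-E)\cong\ker K(E)$. Taking the Schur complement, we have for $E\in\CC\setminus\Sigma_0$
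\begin{equation}\label{eq-red}
E\in\spec L\iff\eta(E)\in\spec A^*A,\qquad\ker(L-E)\cong\ker\big(A^*A-\eta(E)\big).
\end{equation}

We now put the expression for $A^*A$ found in~\cite{P} into a symmetric form. The nodes $x$ and $x+\vg_j$ are joined by two paths of length two, through $x+\ve_j$ and through $x+\ve_{j+1}$. Adding their contributions gives $A^*A=6+H$, where
\[
(H\psi)(x)=\sum_j\be^{-\bi\omega[x,\vg_j]}T_j\psi(x+\vg_j),\qquad
T_j=\be^{-\bi\omega}Z_j^*Z_{j+1}^*+\be^{\bi\omega}Z_{j+1}^*Z_j^*.
\]
Identify $\VV_0$ with $\ZZ^2$ by $\vg_0=(1,0)$, $\vg_1=(0,1)$; then $\vg_5=(1,-1)$. Since $[\vg_0,\vg_1]=3$, the operator $H$ is of the form~\eqref{eq-H} with $N=2$ and $\beta=-6\omega$. From $\sigma_j\sigma_{j+1}=\frac12+\bi\frac{\sqrt3}2\sigma_z$ one finds
\begin{gather*}
T_j=t_0+t_1\sigma_z+\bi r\,\frac{\sigma_j+\sigma_{j+1}}{\sqrt3},\qquad t_0=(2-3\sin^2k_R)\cos\omega,\\
t_1=-\sqrt3\sin\omega\sin^2k_R,\qquad r=-\sqrt3\cos\omega\sin2k_R.
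\end{gather*}
The matrices $(\sigma_j+\sigma_{j+1})/\sqrt3$ are the spin components along unit vectors of the plane, and consecutive vectors form the angle $\pi/3$. Hence
\begin{gather}
\det(T_0+zT_5)=(t_0^2-t_1^2)(1+z)^2+r^2(1+z+z^2)=D(1+z)^2-r^2z,\label{eq-det}\\
D=\det T_j=t_0^2-t_1^2+r^2=4\cos^2\omega-3\sin^4k_R.\notag
\end{gather}
We will use the directions $n=(1,0)$ and $n'=(1,-1)$. In adapted coordinates one has
\begin{align}
&\text{for }n:&&d=2,\quad F(\theta)=D(1+z)^2-r^2z,\quad z=\be^{-\bi(\theta+\beta/2)},\label{eq-n}\\
&\text{for }n':&&d=4,\quad|F(\theta)|\equiv|D|.\label{eq-nn}
\end{align}
Indeed, $n\cdot\vg_j$ takes its largest value $1$ at $j=0$ and $j=5$, while $n'\cdot\vg_j$ takes its largest value $2$ only at $j=5$.

\subsection{Flat bands}

\begin{prop}\label{prop-flat}
The operator $A^*A$ has no eigenvalues unless \eqref{caseA} or \eqref{caseB} holds. In these two cases its only eigenvalue is $6$, and it is infinitely degenerate. The continuous spectrum of $A^*A$ is empty exactly in case~\eqref{caseA}.
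\end{prop}

\begin{proof}
By lemma~\ref{lem-pp} and~\eqref{eq-n}, an eigenvalue can exist only if $D=r=0$. The condition $r=0$ means $\cos\omega\sin k_R\cos k_R=0$. If one of the first two factors vanishes, then $D=0$ forces the other to vanish, which is~\eqref{caseA}. If $\cos k_R=0$, then $D=0$ reads $\cos^2\omega=3/4$, which is~\eqref{caseB}.

In case~\eqref{caseA} one has $H=0$. In case~\eqref{caseB} one has $t_1=\pm t_0\ne0$, so $H$ is the direct sum of the zero operator in $\ell^2(\ZZ^2)$ and the scalar operator $2t_0\sum_jW_{\vg_j}$. For the latter $F=2t_0(1+z)$, and it has no eigenvalues by lemma~\ref{lem-pp}.
\end{proof}

The points of $\Sigma_0$ are handled by the usual counting of compactly supported states.

\begin{lemma}\label{lem-S0}
Every $E\in\Sigma_0$ is an infinitely degenerate eigenvalue of $L$.
\end{lemma}

\begin{proof}
Consider the $6k^2$ edges starting in a $k\times k$ box of $\VV_0$. They end at $2k^2+O(k)$ nodes of $\VV_1$.

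Let $s(1;E)=0$. On each of these edges take $s(t;E)\exp\big(\bi t(\omega[x,\ve_j]+k_R\sigma_j)\big)z_{x,j}$ with $z_{x,j}\in\CC^2$, and take zero on all other edges. This function solves the differential equation and vanishes at all nodes. The remaining boundary conditions are $6k^2+O(k)$ linear equations for $12k^2$ unknowns.

Let $b(E)=0$ and $s(1;E)\neq0$. Then $(0,\phi)\in\ker K(E)$ whenever $A^*\phi=0$. For $\phi$ supported on the above nodes of $\VV_1$, this amounts to $2k^2+O(k)$ equations for $4k^2+O(k)$ unknowns.

In both cases the number of independent solutions tends to infinity with $k$.
\end{proof}

\subsection{Absence of ballistic motion at irrational flux}

The idea of excluding extended states by a rotation of the lattice goes back to the duality argument for the Harper operator~\cite{gjls}. With spin, symmetry alone is not enough. For example, the direct sum of an anisotropic Harper operator and its image under a quarter turn is rotation invariant and has spectrum of positive measure. We combine the symmetry with a count of channels in the two directions $n$ and $n'$.

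\begin{prop}\label{prop-V}
Let $\omega/\pi$ be irrational and $k_R$ arbitrary. Then $V_1=V_2=0$, and $\spec A^*A$ has zero Lebesgue measure.
\end{prop}

\begin{proof}
The rotation by $\pi/3$ acts on $\ZZ^2$ as $O(x_1,x_2)=(-x_2,x_1+x_2)$. Put $(\mathcal R\psi)(x)=\be^{-\bi\pi\sigma_z/6}\psi(O^{-1}x)$. Then $\mathcal RT_jW_{\vg_j}\mathcal R^{-1}=T_{j+1}W_{\vg_{j+1}}$, so $\mathcal R$ commutes with $H$. Moreover, conjugation by $\mathcal R$ preserves $\tau$, and $\mathcal R^{-1}X\mathcal R=OX$. Hence $\mathcal R^{-1}V\mathcal R=OV$, and $\nu$ is invariant under $(E,v)\mapsto(E,Ov)$.

Assume that $V\ne0$. The six rotations of the cone $C=\{v_1>0,\ v_2\ge0\}$ partition $\RR^2\setminus\{0\}$, so $\nu(\RR\times C)>0$. By proposition~\ref{prop-chan}(a), the vector measure $\Delta\mapsto2\pi\int_{\Delta\times C}v\,\bd\nu$ has a density $\xi(E)\in\ZZ^2$. On a set $\Xi$ of positive Lebesgue measure one has $\xi_1\ge1$ and $\xi_2\ge0$. The density associated with the cone $O^jC$ is $O^j\xi$. Therefore, almost everywhere on $\Xi$,
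\begin{align}
M_n&\ge\sum_j|n\cdot O^j\xi|=4(\xi_1+\xi_2)\ge4,\label{eq-4}\\
M_{n'}&\ge\sum_j|n'\cdot O^j\xi|=2|\xi_1-\xi_2|+6(\xi_1+\xi_2)\ge8.\label{eq-8}
\end{align}
If $D=0$, then \eqref{eq-nn} and proposition~\ref{prop-chan}(b) give $M_{n'}\le6$, contrary to~\eqref{eq-8}. So $D\ne0$. By proposition~\ref{prop-chan}(c) and~\eqref{eq-8}, there is an $E$ with $\Gamma^4(E,0)\le0$ in the direction $n'$. For this $E$, \eqref{eq-RG} and (C) imply
\[
\lim_{q\to\infty}R_q(E,0)=\log|D|+\Gamma^4(E,0)\le\log|D|.
\]
The same number $R_q(E,0)$ can be estimated in the direction $n$. If $z_1$ and $z_2$ are the roots of the polynomial~\eqref{eq-det}, then \eqref{eq-herm}, \eqref{eq-n} and Jensen's formula give
\[
R_q(E,0)\ge\log|D|+\log^+|z_1|+\log^+|z_2|.
\]
Thus $|z_1|,|z_2|\le1$. As $z_1z_2=1$, both roots lie on the unit circle, and the function $F$ in~\eqref{eq-n} has a real zero. Now proposition~\ref{prop-chan}(b) gives $M_n\le2$, contrary to~\eqref{eq-4}. This proves $V=0$.

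If $D\ne0$, we apply theorem~\ref{thm-meas} in coordinates adapted to $n'$. If $D=0$, then $r\ne0$, since \eqref{caseA} and \eqref{caseB} have rational $\omega/\pi$. In that case the function~\eqref{eq-n} has no zeros, and theorem~\ref{thm-meas} applies in the original coordinates. In both cases $|\spec H|=0$.
\end{proof}

\subsection{Description of the spectrum}

Let $\spec_{\mathrm c}$ denote the spectrum of the continuous part of an operator. By a Cantor set we mean a non-empty, closed, nowhere dense subset of $\RR$ without isolated points. The results above combine into our main theorem.

\begin{thm}\label{thm-main}
For any real-valued $U\in L^2[0,1]$ and any real $\omega$, $k_R$, $\lambda$, $\mu$ the following holds.

{\rm(i)} The eigenvalues of $L$ are the solutions of $s(1;E)=0$, the solutions of $b(E)=0$ and, in the cases \eqref{caseA} and \eqref{caseB} only, the solutions of $a(E)b(E)=6$. All of them are infinitely degenerate.

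{\rm(ii)} One has $\spec_{\mathrm c}L=\{E:\ a(E)b(E)\in\spec_{\mathrm c}A^*A\}$. This set is empty if and only if \eqref{caseA} holds.

{\rm(iii)} If $\omega/\pi$ is rational, the continuous part of $L$ is absolutely continuous.

{\rm(iv)} If $\omega/\pi$ is irrational, the continuous part of $L$ is singular continuous, and its spectrum is a Cantor set of zero Lebesgue measure.
\end{thm}

\begin{proof}
(i) This follows from \eqref{eq-red}, proposition~\ref{prop-flat} and lemma~\ref{lem-S0}.

(ii) Let $\Sigma$ be the preimage of $\spec_{\mathrm c}A^*A$ under $\eta:\CC\to\CC$. It is closed, and it is real by~\eqref{eq-red} and the self-adjointness of $L$. The set $\spec_{\mathrm c}A^*A$ has no isolated points and $\eta$ is an open map, so $\Sigma$ has no isolated points. By proposition~\ref{prop-flat} and Picard's theorem, $\Sigma$ is empty exactly in case~\eqref{caseA}. By~\eqref{eq-red} and (i), the sets $\Sigma$ and $\spec_{\mathrm c}L$ agree outside $\Sigma_0\cup\eta^{-1}(6)$, which has no accumulation points. Both are closed and have no isolated points, so they coincide.

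(iii) Remove the magnetic and spin terms from each edge by the gauge factor used in lemma~\ref{lem-S0}. The boundary conditions then contain the matrices $\be^{\bi\omega[x,\ve_j]}Z_j$, which are periodic in $x$ because $[x,\ve_j]\in\ZZ$. By the Floquet transform, $L$ is a direct integral of operators on a compact graph. Their resolvents are compact and, by Krein's formula, analytic in the quasimomentum. Such a direct integral has no singular continuous spectrum~\cite{fs}.

(iv) On the real line $\eta$ is a local diffeomorphism outside a discrete set. Hence $|\Sigma|=0$ by proposition~\ref{prop-V}. A closed set of zero measure is nowhere dense and supports no absolutely continuous spectrum. The remaining properties of $\Sigma$ were shown in~(ii).
\end{proof}

In case~\eqref{caseA} this is theorem~9 of~\cite{P}.

We remark that the method also applies to the square lattice with the Rashba interaction, that is, to~\eqref{eq-H} with $T_{(\pm1,0)}=\be^{\mp\bi k_R\sigma_y}$ and $T_{(0,\pm1)}=\be^{\pm\bi k_R\sigma_x}$. Let $\beta/2\pi$ be irrational. In the direction $(1,1)$ one has $d=2$, and $F=\det(T_{(1,0)}+zT_{(0,1)})$ has a zero with $|z|=1$, since both matrices are unitary. So $M_{(1,1)}\le2$. If $V\ne0$, the quarter turn symmetry would give $M_{(1,1)}\ge2|\xi_1+\xi_2|+2|\xi_1-\xi_2|\ge4$ on a set of positive measure. Hence $V=0$. As $|F|\equiv1$ in the direction $(1,0)$, lemma~\ref{lem-pp} and theorem~\ref{thm-meas} show that the spectrum is a Cantor set of zero measure.

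\section{Appendix. Current and spectral multiplicity}

This appendix supplies the statement used in proposition~\ref{prop-chan}. Its absolutely continuous half is a familiar computation of scattering theory. We give a full proof because the singular spectrum has to be controlled too.

\begin{prop}\label{prop-app}
Let $H$ be a bounded self-adjoint operator in a separable Hilbert space, and let $Q$ be an orthogonal projection such that $I=\bi[H,Q]$ has finite rank. Let $S=S^*=S^3$ commute with $H$, put $P=S^2$, and assume that
\[
\be^{\bi tH}Q\be^{-\bi tH}-\be^{-\bi tH}Q\be^{\bi tH}\to S\quad\text{strongly on }\ran P
\]
along a sequence $t\to+\infty$. For an orthogonal projection $P'\le P$ commuting with $H$, let $\varrho_{P'}$ be the multiplicity function of the absolutely continuous part of $H$ on $\ran P'$.

{\rm(a)} If $SP'=\pm P'$, then $2\pi\tr\big(1_\Delta(H)P'I\big)=\pm\int_\Delta\varrho_{P'}\,\bd E$ for all Borel sets $\Delta$.

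{\rm(b)} If $I'$ has rank at most $k$, then $\int(\varrho_P-k)_+\,\bd E\le2\pi\|I-I'\|_1$.
\end{prop}

\begin{proof}
Represent $H$ as the multiplication by $E$ in $\int^\oplus\mathfrak h_E\,\bd\mathfrak m(E)$. Here $\mathfrak m$ is the sum of the Lebesgue measure on a bounded interval containing $\spec H$ and of a finite singular measure $\mathfrak m_s$, and zero fibers are allowed. A bounded operator $Z$ commuting with $H$ acts by operators $Z(E)$ in the fibers.

To a finite rank operator $Y=\sum_jf_j\langle g_j,\cdot\rangle$ assign $\widehat Y(E)=\sum_jf_j(E)\langle g_j(E),\cdot\rangle$. This map is linear and does not increase the rank. Moreover,
\begin{equation}\label{eq-hat}
\tr ZY=\int\tr Z(E)\widehat Y(E)\,\bd\mathfrak m,\qquad\int\|\widehat Y(E)\|_1\,\bd\mathfrak m\le\|Y\|_1,
\end{equation}
where the inequality follows from the singular value decomposition of $Y$. We claim that
\begin{equation}\label{eq-shell}
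\widehat I(E)=0\quad\mathfrak m_s\text{-a.e.},\qquad2\pi P(E)\widehat I(E)P(E)=S(E)\quad\text{Lebesgue-a.e.}
\end{equation}

For the first identity put $\Pi=\varepsilon\big((H-E)^2+\varepsilon^2\big)^{-1}$. For every vector $u$ one has
\[
\|(H-E)\Pi u\|^2\le\varepsilon\langle u,\Pi u\rangle,\qquad\|\Pi u\|^2\le\varepsilon^{-1}\langle u,\Pi u\rangle.
\]
As $I=\bi[H-E,Q]$, this gives
\begin{equation}\label{eq-pi}
|\langle u,\Pi I\Pi v\rangle|\le2\langle u,\Pi u\rangle^{1/2}\langle v,\Pi v\rangle^{1/2}.
\end{equation}
Let $p_\varepsilon(E)=\int\varepsilon\big((E'-E)^2+\varepsilon^2\big)^{-1}\bd\mathfrak m(E')$. By the classical theorems on Poisson integrals, see e.g.~\cite{jak}, one has $\langle u,\Pi v\rangle/p_\varepsilon(E)\to\langle u(E),v(E)\rangle$ for $\mathfrak m$-a.e.\ $E$, and $p_\varepsilon(E)\to\infty$ for $\mathfrak m_s$-a.e.\ $E$, as $\varepsilon\to0$. Divide~\eqref{eq-pi} by $p_\varepsilon^2$ and write $I$ as a finite sum of rank one operators. In the limit we get $\langle u(E),\widehat I(E)v(E)\rangle=0$ for $\mathfrak m_s$-a.e.\ $E$. It remains to let $u$ and $v$ run over a countable dense set.

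For the second identity take absolutely continuous vectors $u,v\in\ran P$ with bounded $\|u(E)\|$ and $\|v(E)\|$. For any $f$, the function $s\mapsto\langle f,\be^{-\bi sH}v\rangle$ is the Fourier transform of the square integrable function $\langle f(E),v(E)\rangle$, and the same holds for $u$. The hypothesis and the Plancherel theorem give
\[
\langle u,Sv\rangle=\lim\int_{-t}^t\langle\be^{-\bi sH}u,I\be^{-\bi sH}v\rangle\,\bd s
=2\pi\int\langle u(E),\widehat I(E)v(E)\rangle\,\bd E.
\]
Replacing $v$ by $1_\Delta(H)v$ shows that $\langle u(E),S(E)v(E)\rangle=2\pi\langle u(E),\widehat I(E)v(E)\rangle$ almost everywhere. A countable dense family of such $u$ and $v$ completes the proof of~\eqref{eq-shell}.

Since $\varrho_{P'}(E)$ is the rank of $P'(E)$, assertion (a) follows from \eqref{eq-hat} and~\eqref{eq-shell}. For (b), note that $S(E)$ has $\varrho_P(E)$ singular values equal to one. Its trace norm distance from the operator $2\pi P(E)\widehat{I'}(E)P(E)$, whose rank is at most $k$, is therefore at least $(\varrho_P(E)-k)_+$. By~\eqref{eq-shell} this distance is at most $2\pi\|\widehat I(E)-\widehat{I'}(E)\|_1$. Integrating and using~\eqref{eq-hat} we obtain~(b).
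\end{proof}

\end{document}
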